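\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Very stable subregular $G$-Higgs bundles]{Very stable subregular $G$-Higgs bundles\\ and ruled surfaces}
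\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple complex algebraic group. We study which components of the $\C^\times$-fixed locus in the moduli space of $G$-Higgs bundles contain a very stable point. On a general curve we decide this for every component whose Levi subgroup has semisimple rank one. The answer is given by self-intersection numbers on a ruled surface attached to the fixed point. Very stable components of this kind occur for the classical groups and for $G_2$, and never for $F_4$, $E_6$, $E_7$ or $E_8$. This completes the classification of very stable components for groups of rank two on a general curve. We also show that, for $G_2$, no numerical criterion is valid on all curves: in every genus $g\ge3$ there is an isolated fixed point which is very stable on a general curve and wobbly along a non-empty divisor in moduli.
\end{abstract}

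\maketitle

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g\ge2$ with canonical bundle $K$, and let $G$ be a connected simple complex algebraic group. The moduli space $\mathcal M(G)$ of $G$-Higgs bundles carries Hitchin's integrable system \cite{Hi} and the $\C^\times$-action which scales the Higgs field. Each smooth fixed point $x$ has a Lagrangian \textbf{upward flow}
$$W^+_x=\{y\in\mathcal M(G):\lim_{\lambda\to0}\lambda\cdot y=x\}.$$
Hausel and Hitchin \cite{HH}, extending a notion of Drinfeld and Laumon \cite{La}, call $x$ \textbf{very stable} if it is the only nilpotent point of $W_x^+$, and \textbf{wobbly} otherwise. A component of the fixed locus is very stable if it contains a very stable point. The multiplicity of the corresponding component of the nilpotent cone can then be read off from tangent weights \cite[Theorem 5.2]{HH}.

Not every component is very stable, and it is an open problem to determine which ones are; see \cite[Section 8]{HH} and the introduction of \cite{PN}. The two extreme cases are understood. Components with zero Higgs field are very stable \cite{La,Gi}. Fixed points with generically regular Higgs field were classified by Hausel and Hitchin for $\mathrm{GL}_n$ and by Gonz\'alez \cite{G1} for all $G$. In between, the results we know of concern $\mathrm{GL}_n$ and fixed points with two summands. These were studied by Pe\'on-Nieto \cite{PN}, who also refers to joint work with Pauly in rank three. In all these cases the answer depends only on ranks and degrees. The \textbf{main purpose} of this paper is to settle the first case beyond the regular one for every $G$, and to show that the answer can depend on the curve.

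We now describe the setting. A smooth fixed point has a \textbf{type}, which is the set of simple roots of a Levi subgroup $G_0$ to which it reduces. The regular case is that of empty type. We consider types consisting of one simple root $\alpha$. The flag variety of $G_0$ is then $\PP^1$, so the fixed point defines a ruled surface $P\to C$. Its Higgs field has one component $\varphi_\beta$ for each simple root $\beta\ne\alpha$. If $\beta$ is not adjacent to $\alpha$, then $\varphi_\beta$ is a section of a line bundle. If $\beta$ is adjacent to $\alpha$, then $\varphi_\beta$ is a binary form and cuts out a curve $T_\beta\subseteq P$. In that case, remove $\alpha$ from the Dynkin diagram and let $p_\beta-1$ be the number of nodes in the component containing $\beta$.

\begin{theorem*}[Theorem \ref{main}]
Let $G$ have rank $n\ge2$ and let $F$ be a fixed component of type $\alpha$. If $F$ is very stable, then its general point satisfies the following conditions.
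\begin{enumerate}
\item[(i)] In Bourbaki's numbering, $(G,\alpha)$ is one of $(A_n,\alpha_i)$, $(B_n,\alpha_n)$, $(C_n,\alpha_{n-1})$, $(D_n,\alpha_{n-2})$, $(G_2,\alpha_1)$.
\item[(ii)] If $\beta$ is not adjacent to $\alpha$, then $\varphi_\beta$ has no zeros.
\item[(iii)] Every section $\ell$ of $P$ contained in some $T_\beta$ has $\ell^2\ge(2p_\beta-1)(g-1)$.
\end{enumerate}
Conversely, these conditions imply that $F$ is very stable, on every curve in types $A$ and $B$, and on a general curve in types $C$, $D$ and $G_2$.
\end{theorem*}

Components satisfying the conditions exist in each of the five families (Proposition \ref{exist}). For a group of rank two, every type other than the two extreme ones consists of one root, so we obtain a complete classification (Corollary \ref{ranktwo}). We claim no novelty for $A_2$, and we do not treat larger Levi subgroups.

The restriction to a general curve cannot be removed for $G_2$. A connected non-cyclic \'etale triple cover $T\to C$ defines a smooth isolated fixed point $x_T\in\mathcal M(G_2)$.

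\begin{theorem*}[Theorem \ref{divisor}]
In the moduli space of such covers, the locus where $x_T$ is wobbly is a divisor. For $g\ge3$ it meets every connected component.
\end{theorem*}

Thus no invariant which is constant in families, such as the virtual equivariant multiplicity of \cite{HH}, can characterise very stable components in general.

To prove that a point is wobbly we mostly use curves of \textbf{Hecke transformations}, a method introduced in \cite{HH}. Our curves are orbits of root subgroups inside affine Springer fibres, like those used for regular Higgs fields in \cite{G1,G2}. The converse needs a different argument, since the slice to a subregular element contains a Kleinian surface of nilpotent elements \cite{Sl}. We parametrise this surface by the fibres of $P$. A nilpotent point of $W_x^+$ then gives a section of $P$ and a meromorphic section of a line bundle, whose poles we bound using the dominance order on coweights. A variant of Laumon's argument \cite{La}, in which the curve is allowed to move, eliminates the sections that remain.

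The paper is organised as follows. Section \ref{secfixed} fixes notation and constructs the ruled surface. Section \ref{sechecke} describes the nilpotent points of an upward flow, constructs the Hecke curves and proves the local bounds. Section \ref{secclass} proves the classification, and Section \ref{secg2} treats the dependence on the curve.

\section{Fixed points and ruled surfaces}\label{secfixed}

\subsection{Lie theory preliminaries and notation}
Let $G$ have rank $n\ge2$, Lie algebra $\g$ and simple roots $\Pi$. We write $\omega_\beta$ and $\omega_\beta^\vee$ for the fundamental weights and coweights, and $e_\rho$ for a root vector. Numberings and coordinates $\eps_i$ are those of Bourbaki. In type $C_n$ we assume $n\ge3$, and in type $D_n$ we assume $n\ge4$.

Fix $\alpha\in\Pi$ and grade $\g=\bigoplus\g_j$ by $\zeta=\sum_{\beta\ne\alpha}\omega_\beta^\vee$. Let $G_0$ be the centraliser of $\zeta$, let $B_0$ be its standard Borel subgroup, and put $N=\exp\g_{<0}$. Then $\dim\g_0=n+2$ and
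$$\g_1=\bigoplus_{\beta\ne\alpha}V_\beta,\qquad V_\beta=\langle e_\beta,e_{\beta+\alpha},\dots,e_{\beta+d_\beta\alpha}\rangle,\qquad d_\beta=-\langle\beta,\alpha^\vee\rangle .$$
We view $V_\beta$ as the binary forms of degree $d_\beta$ on $G_0/B_0=\PP^1$. The value of a form at the base point is its coefficient of $e_\beta$. We call $\beta$ a \textbf{neighbour} if $d_\beta>0$ and \textbf{remote} otherwise. Put $d=\sum d_\beta\in\{1,2,3\}$.

The centre of $G_0$ scales the $V_\beta$ independently and $d\le3$, so $G_0$ has finitely many orbits on $\g_1$. The open orbit $\Omega$ consists of the elements whose components are all non-zero and have $d$ distinct zeros in total. In an orbit of codimension one, either one remote component vanishes or exactly two of the zeros coincide.

\begin{definition}
The pair $(G,\alpha)$ is \textbf{admissible} if it is one of
$$(A_n,\alpha_i),\quad(B_n,\alpha_n),\quad(C_n,\alpha_{n-1}),\quad(D_n,\alpha_{n-2}),\quad(G_2,\alpha_1).$$
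It is \textbf{Kleinian} if it is admissible, $(F_4,\alpha_3)$ or $(E_n,\alpha_4)$. Following \cite{EK}, it is \textbf{good} if $\ad e$ is injective on $\g_{<0}$ for $e\in\Omega$.
\end{definition}

The pairs with $d=3$ are exactly the Kleinian pairs outside types $A$ and $B$.

\begin{lemma}\label{good}
A pair is good if and only if $e\in\Omega$ is subregular. Kleinian pairs are good, and any other good pair has type $B$.
\end{lemma}

\begin{proof}
The kernel of $\ad e:\g_{\ge0}\to\g_{\ge1}$ has dimension at least $n+2$. Equality means that the map is onto, which by the Killing form is equivalent to goodness. Hence the pair is good if and only if $\dim\g^e=n+2$.

In type $A_n$ the element $e$ has Jordan type $(n,1)$, so it is subregular. For the other Kleinian pairs, $2\zeta$ is the weighted Dynkin diagram of the subregular orbit \cite{CM}. Finally, if $d\le2$ then $e$ is centralised by a non-trivial torus, whereas subregular elements are distinguished outside types $A$ and $B$ \cite{CM}.
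\end{proof}

The \textbf{arm} of a neighbour $\beta$ is its connected component in $\Pi\smallsetminus\{\alpha\}$. For a Kleinian pair we have $\langle\alpha,\beta^\vee\rangle=-1$, and the arm is a chain $\beta=\beta_1,\dots,\beta_{p-1}$ of type $A$, where $p=p_\beta$. We call $\beta_{p-1}$ its \textbf{tip} and put
$$\theta_\beta=\beta_1+\dots+\beta_{p-1},\qquad w_\beta=s_{\beta_1}\cdots s_{\beta_{p-1}}.$$
The element $w_\beta$ sends $\alpha$ to $\alpha+\beta$, the tip to $-\theta_\beta$ and every other $\beta_j$ to $\beta_{j+1}$. It fixes the remaining simple roots. In particular
\begin{equation}\label{newbase}
w_\beta\Pi=(\Pi\smallsetminus\{\alpha,\beta\})\cup\{\alpha+\beta,-\theta_\beta\}.
\end{equation}

\subsection{The \texorpdfstring{$\C^\times$}{C*}-action and upward flows}
By a \textbf{smooth} point of $\mathcal M(G)$ we mean a stable Higgs bundle with automorphism group $Z(G)$. A \textbf{fixed component} is a connected component of the set of smooth fixed points.

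A smooth fixed point reduces to a pair $x=(E,\varphi)$, where $E$ is a $G_0$-bundle and $\varphi\in H^0(E(\g_1)\otimes K)$, for the grading given by some dominant coweight $\zeta$ \cite{Si,BCGT}. If $\beta(\zeta)\ge2$ for a simple root $\beta$, then $\omega_\beta^\vee$ generates automorphisms of $x$. Therefore $\zeta$ is determined by the set of simple roots on which it vanishes, which is the \textbf{type} of $x$. From now on $x$ has type $\alpha$.

A point $y$ lies in $W_x^+$ if and only if it has a reduction to $G_0N$, with Higgs field in $\g_{\le1}$, whose associated graded is $x$; see \cite[Section 3]{HH} and \cite[Section 3]{G1}. Such a filtered Higgs bundle is automatically stable, since stability is open. The nilpotent points form closed cones in the upward flows, so very stability is an open condition on a fixed component.

By \cite{BR}, the tangent space at $x$ is $\bigoplus_j\mathbb H^1(C_j^\bullet)$, where
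$$C_j^\bullet:\ E(\g_j)\xrightarrow{\ad\varphi}E(\g_{j+1})\otimes K.$$
The summand $j=0$ is the tangent space of the fixed component. If $\mathcal Z_j$ and $\mathcal Q_j$ are the kernel and cokernel, we have an exact sequence
\begin{equation}\label{hyper}
0\to H^1(\mathcal Z_j)\to\mathbb H^1(C_j^\bullet)\to H^0(\mathcal Q_j)\to0 .
\end{equation}
The adjoint Higgs bundle of $x$ is semistable \cite{AB}, so $\deg\mathcal Z_j\le0$.

\subsection{The ruled surface of a fixed point}
Let $P=E/B_0\to C$. Each neighbour $\beta$ gives the divisor $T_\beta=\{\varphi_\beta=0\}$ on $P$, and we put $T=\sum T_\beta$.

\begin{definition}
The point $x$ is \textbf{transverse} if $\varphi$ takes values in $\Omega$ outside finitely many points of $C$, and at each of these it meets an orbit of codimension one transversally.
\end{definition}

Over each of these points exactly one of the following occurs:
\begin{itemize}
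\item a \textbf{remote zero}, which is a simple zero of one remote $\varphi_\beta$;
\item a \textbf{node}, where two different curves $T_\beta$, both \'etale there, meet transversally;
\item a \textbf{branch point}, where one $T_\beta$ is smooth and simply ramified.
\end{itemize}
In particular every $T_\beta$ is smooth. In suitable local coordinates $t$ on $C$ and $u$ on the fibre, the curve $T$ near a node or a branch point is respectively
\begin{equation}\label{models}
\{u(u-t)=0\}\qquad\text{or}\qquad\{u^2=t\},
\end{equation}
together with $\{u=\infty\}$ when $d=3$.

\begin{lemma}\label{transverse}
The general point of a fixed component $F$ of type $\alpha$ is transverse.
\end{lemma}

\begin{proof}
Let $x\in F$ be general and let $\mathcal Q'$ be $\mathcal Q_0$ modulo torsion. The generic orbit of the Higgs field is constant near $x$, so $T_xF\to H^0(\mathcal Q')$ is zero. By \eqref{hyper} it is also onto. On the other hand $\mathcal Q'=\mathcal Z_{-1}^*\otimes K$ has slope at least $2g-2$, so it has sections unless it is zero. Hence $\mathcal Q_0$ is torsion and $\varphi$ is generically in $\Omega$.

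Now \eqref{hyper} shows that $T_xF$ surjects onto every fibre of $\mathcal Q_0$. The locally defined map $F\times C\to[\g_1/G_0]$ is therefore smooth along $\{x\}\times C$. The lemma follows from generic smoothness, applied to the projections to $F$ of the preimages of the orbits.
\end{proof}

Suppose that $x$ is transverse and has no remote zeros. If $G$ is adjoint, then $G_0$ is the group of automorphisms of $\PP^1$ together with the line bundles $\OO(d_\beta)$. So giving $x$ is equivalent to giving $(P,(T_\beta))$. For any $G$, the two objects have the same deformations.

A section $\sigma$ of $P$, with normal bundle $\NN_\sigma$, is a reduction of $E$ to $B_0$. It associates a line bundle $E_\sigma(\chi)$ to each character $\chi$, and
\begin{equation}\label{degrees}
E_\sigma(\alpha)\simeq\NN_\sigma^{-1},\qquad E_\sigma(\beta)\otimes K\simeq\sigma^*\OO(T_\beta),
\end{equation}
where $T_\beta$ is empty for remote $\beta$. Along a section $\ell\subseteq T_\beta$ the coefficient of $e_\beta$ in $\varphi$ is zero, and that of $e_{\beta+\alpha}$ vanishes nowhere. Hence
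\begin{equation}\label{Lell}
L_\ell:=E_\ell(-\theta_\beta)\otimes K\simeq K^{p_\beta}\otimes\NN_\ell^{-1}.
\end{equation}

If $d=3$, the three points of $T$ trivialise $P$ \'etale locally away from the nodes and branch points. This defines a flat structure with monodromy in $S_3$. We call a section \textbf{horizontal} if it is constant in these trivialisations.

\begin{lemma}\label{flat}
Let $d=3$. Let $D$ and $R$ be the divisors of nodes and branch points on $C$.
\begin{enumerate}
\item Let $\ell\subseteq T$ be a section and let $D_\ell\le D$ be the divisor of nodes on $\ell$. Then $\NN_\ell^{2}\simeq\OO(2D_\ell-2(D-D_\ell)-R)$.
\item A horizontal section $\sigma\not\subseteq T$ meets $T$ exactly at its nodes and ramification points, transversally to each branch. It has $\sigma^2=\deg D+\frac12\deg R$. In particular $\sigma^2\ge\ell^2$ for every section $\ell\subseteq T$.
\end{enumerate}
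\end{lemma}

\begin{proof}
In the models \eqref{models} the flat coordinates are $u/t$ and $u/\sqrt t$. A flat normal vector to $\ell$ is defined up to sign. It has order $1$ at a node on $\ell$, order $-1$ at any other node and order $-\frac12$ at a branch point. This proves (1). A horizontal $\sigma\not\subseteq T$ is $u=at$ with $a\ne0,1$ in the first model, and $u=0$ in the second. Its flat normal vector has orders $1$ and $\frac12$ there, which proves (2).
\end{proof}

\section{Slices and Hecke transformations}\label{sechecke}

\subsection{Nilpotent points of an upward flow}
Let $(G,\alpha)$ be Kleinian. We first work over an algebraically closed field of characteristic zero. Fix $e\in\Omega$ and a graded complement $\s$ of $[\g_{<0},e]$ in $\g_{\le0}$. Since the pair is good, the usual induction on the degree shows that conjugation is an isomorphism
\begin{equation}\label{slice}
N\times(e+\s)\xrightarrow{\ \sim\ }e+\g_{\le0}.
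\end{equation}

To each $\sigma\in\PP^1$ we attach a line $\mathfrak m_\sigma\subseteq\g_{\le0}$. Conjugate by $G_0$ so that $\sigma$ is the base point. We put $\mathfrak m_\sigma=\g_{-\theta_\beta}$ if $\sigma$ is a zero of the $V_\beta$-component of $e$, and $\mathfrak m_\sigma=\g_\alpha$ if it is not a zero of any component. Both lines are $B_0$-stable, so $\mathfrak m_\sigma$ is well defined.

\begin{proposition}\label{normalform}
The element $e+\nu$ is regular nilpotent for $0\ne\nu\in\mathfrak m_\sigma$. Every nilpotent element of $e+\g_{\le0}$ is conjugate, by a unique element of $N$, either to $e$ or to $e+\nu$ for a unique such pair $(\sigma,\nu)$.
\end{proposition}

\begin{proof}
Put $w=w_\beta$ in the first case above and $w=1$ in the second. By \eqref{newbase}, the element $e+\nu$ is a combination of root vectors which are positive for $w\Pi$, and every root of $w\Pi$ occurs. So it is regular nilpotent. The unique Borel subalgebra $\mathfrak b$ containing it is $\zeta$-stable and meets $\g_0$ in the Borel subalgebra given by $\sigma$.

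Suppose that $\Ad_h(e+\nu)=e+\nu'$ with $h\in N$. Then $\Ad_h\mathfrak b=\mathfrak b'$. Contracting $h$ to $1$ by $\zeta$ gives $\mathfrak b=\mathfrak b'$, and so $\sigma=\sigma'$. The unipotent element $h$ normalises $\mathfrak b$, so it preserves the simple root coefficients. Thus $\nu=\nu'$. The uniqueness of the conjugating element follows from \eqref{slice}.

It remains to see that there are no further nilpotent elements. Let $X$ be the intersection of $e+\s$ with the nilpotent cone of $\g$. The action $\lambda\cdot v=\lambda\Ad_{\zeta(\lambda)^{-1}}v$ contracts $e+\s$ to $e$, and $\s$ is complementary to $[\g,e]$. Hence $G\times(e+\s)\to\g$ is smooth. The nilpotent cone is normal of codimension $n$ \cite{Ko}, so $X$ is a connected normal surface. Thus $Y=(X\smallsetminus\{e\})/\mathbb G_m$ is a smooth connected projective curve.

Each $\mathfrak m_\sigma\smallsetminus\{0\}$ gives one point of $Y$, and we have shown that the resulting map of sets $\PP^1\to Y$ is injective. Away from the $d$ zeros of $e$ it is a morphism, hence an open immersion, whose image omits exactly $d$ points. These must be the images of the $d$ zeros.
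\end{proof}

Now let $x$ be transverse and let $y\in W_x^+$ be nilpotent. The reduction of $y$ to $G_0N$ splits over the function field of $C$. Apply Proposition \ref{normalform} over the algebraic closure of this field. By uniqueness the result descends, so there is a rational splitting in which the Higgs field of $y$ is $\varphi+\nu$. There are three \textbf{kinds} of nilpotent points:
\begin{enumerate}
\item[(0)] $\nu=0$;
\item[(I)] $\nu$ is a non-zero rational section of $\NN_\sigma^{-1}\otimes K$, for a section $\sigma\not\subseteq T$;
\item[(II)] $\nu$ is a non-zero rational section of $E_\sigma(-\theta_\beta)\otimes K$, for a section $\sigma\subseteq T_\beta$.
\end{enumerate}
At each $c\in C$, the bundle underlying $y$ is the Hecke transformation of $E(G)$ by some $h\in N((t))$ satisfying
\begin{equation}\label{springer}
\Ad_{h^{-1}}(\varphi+\nu)\in\g[[t]].
\end{equation}

\subsection{Explicit curves of nilpotent points}
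Let $x$ be any smooth fixed point of type $\alpha$, and trivialise it near $c\in C$. Suppose that $\xi\in\g_j((t))$, with $j<0$, satisfies
$$[\xi,\varphi]\in\g[[t]],\qquad[\xi,[\xi,\varphi]]=0.$$
The Hecke transformations of $x$ by $\exp(a\xi)$, for $a\in\C$, form a curve of nilpotent points of $W_x^+$. If its tangent vector at $a=0$ is non-zero, then $x$ is wobbly.

Up to sign, this vector maps to the class of $[\xi,\varphi]$ in $H^0(\mathcal Q_j)$. For a good pair and $x$ transverse, this class is non-zero whenever $\xi$ has a pole. If instead $[\xi,\varphi]=0$, the tangent vector is the class of $\xi$ in $H^1(\mathcal Z_j)$.

\begin{proposition}\label{wobbly}
A transverse point $x$ is wobbly unless $(G,\alpha)$ is admissible, $x$ has no remote zeros, and $\ell^2\ge(2p_\beta-1)(g-1)$ for every section $\ell\subseteq T_\beta$.
\end{proposition}

\begin{proof}
\emph{Pairs which are not good.} Some $\mathcal Z_j$ with $j<0$ is non-zero. It has degree at most zero, so $H^1(\mathcal Z_j)\ne0$. Take $\xi$ representing a non-zero class.

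\emph{Good pairs which are not Kleinian.} By Lemma \ref{good} the pair is $(B_n,\alpha_i)$ with $i<n$. If $i=1$, the lowest graded piece of $\g$ is $\g_{-\eps_1-\eps_2}$, in degree $2-2n$. By stability its associated line bundle has positive degree, so its twist by $K$ has a non-zero section $\nu$. This is a non-zero tangent vector of weight $2n-1$, which divides none of the degrees $2,4,\dots,2n$ of the basic invariants. So all the Higgs fields $\varphi+a\nu$ are nilpotent.

If $i\ge2$, then $T$ consists of two sections. Suppose that they meet over $c$, and take $T_{\alpha_{i+1}}$ as base point. Put $\delta=\eps_{i-1}+\eps_{i+1}$. The only root $\rho$ occurring in $\varphi$ for which $\rho-\delta$ is a root is $\alpha_{i-1}$. Its coefficient vanishes at $c$, and $\alpha_{i-1}-2\delta$ is not a root. So we can take $\xi=t^{-1}e_{-\delta}$.

If the two sections are disjoint, they reduce $E$ to the maximal torus. The roots occurring in $\varphi$ are then the simple roots of the system $B_{n-1}$ in the variables $\eps_j$, $j\ne i+1$. Stability gives $\deg E(\eps_1)<0$, so one of the bundles $E(-\eps_1\pm\eps_{i+1})\otimes K$ has a non-zero section $\nu$. Then $\varphi+\nu$ is generically regular nilpotent, and defines a point of $W^+_x$ other than $x$.

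\emph{Remote zeros.} From now on the pair is Kleinian. Suppose that $\varphi_{\beta_j}$ vanishes at $c$, where $\beta_j$ lies in the arm of $\beta=\beta_1$ and $j\ge2$. Take a local branch of $T_\beta$ as base point, so that $\beta$ does not occur in $\varphi$. Put $\delta=\beta_1+\dots+\beta_j$. The only root $\rho$ occurring in $\varphi$ for which $\rho-\delta$ is a root is $\beta_j$, and $\beta_j-2\delta$ is not a root. Again we can take $\xi=t^{-1}e_{-\delta}$.

\emph{Sections of small self-intersection.} Assume that there are no remote zeros. If $\ell^2<(2p_\beta-1)(g-1)$, then $\deg L_\ell\ge g$ by \eqref{Lell}. A non-zero section $\nu$ of $L_\ell$ gives the generically regular nilpotent Higgs field $\varphi+\nu$.

\emph{Types $E$ and $F$.} We may now assume that all sections in $T$ have positive self-intersection. In type $E$ any two of the three sections then meet. In type $F_4$ the section $T_{\alpha_4}$ meets $T_{\alpha_2}$, by Lemma \ref{flat}(1).

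Let $\tau$ be the simple root for which $\omega_\tau^\vee$ is the coroot of the highest root $\tilde\alpha$. It is $\alpha_2,\alpha_1,\alpha_8,\alpha_1$ for $E_6,E_7,E_8,F_4$ respectively, and in each case it is the tip of the arm of a neighbour $\beta$. By the previous paragraph there is a node $c$ over which the third point of $T$ lies on $T_\beta$. Trivialise $P$ so that this third branch is the base point and the node is at $u=\infty$.

Put $\delta=w_\beta\tilde\alpha$, a long root of positive degree. The coroot $\delta^\vee=w_\beta\omega_\tau^\vee$ vanishes on $w_\beta\Pi\smallsetminus\{-\theta_\beta\}$ and takes the value $1$ on $\alpha$. The roots occurring in $\varphi$ outside $w_\beta\Pi$ are $\beta'+\alpha$ for the other neighbours $\beta'$, and also $\beta+2\alpha$ in type $F_4$. They pair to $1$ with $\delta^\vee$, and their coefficients vanish at $c$ because the node is at infinity. Since $\delta$ is long, $\xi=t^{-1}e_{-\delta}$ has the required properties.
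\end{proof}

\subsection{Local bounds}\label{secbounds}
In this subsection $(G,\alpha)$ is admissible and $x$ is transverse without remote zeros. We fix $c\in C$ and $h\in N((t))$ satisfying \eqref{springer}, and we compute in the simply connected cover of $G$.

\begin{proposition}\label{kindzero}
The only nilpotent point of kind \textup{(0)} in $W^+_x$ is $x$.
\end{proposition}

\begin{proof}
We must show that $h\in N[[t]]$. This holds if $\ad\varphi(c)$ is injective on $\g_{<0}$. Indeed, if $j$ is the largest degree in which $\log h$ has a pole, then $\Ad_{h^{-1}}\varphi$ has a pole in degree $j+1$. So we may assume that $c$ is a node or a branch point.

Use the Iwasawa decomposition to write $h=h_+h_0k$, with $h_+\in\exp\g_{>0}((t))$, $h_0\in G_0((t))$ and $k\in G[[t]]$. Taking components of degree one shows that $\Ad_{h_0^{-1}}\varphi$ has no pole. For a simple root $\gamma\ne\alpha$ let $v_\gamma$ be a highest weight vector of weight $\omega_\gamma$, and put
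$$a_\gamma=\ord\omega_\gamma(h_0)=-\ord(h^{-1}v_\gamma).$$
Since $h^{-1}v_\gamma$ is $v_\gamma$ plus terms of lower degree, $a_\gamma\ge0$. The orbit map of $N$ through $(v_\gamma)_\gamma$ is a closed immersion, so $h\in N[[t]]$ if all the $a_\gamma$ vanish.

If $f$ is a relative invariant of $G_0$ on $\g_1$ with character $\chi$, then $f(\Ad_{h_0^{-1}}\varphi)$ has no pole. This says that
\begin{equation}\label{relinv}
\sum_{\gamma\ne\alpha}a_\gamma\langle\chi,\gamma^\vee\rangle\le\ord_cf(\varphi).
\end{equation}
Consider the arm of a neighbour $\beta$, and set $a_{\beta_p}=0$. For the remote components, \eqref{relinv} reads $2a_{\beta_j}\le a_{\beta_{j-1}}+a_{\beta_{j+1}}$. Therefore the integer $b_\beta=a_{\beta_1}-a_{\beta_2}$ is non-negative, and it is zero only if $a$ vanishes on the whole arm.

Next we use discriminants and resultants. The discriminant of $\varphi_\beta$ has character $(d_\beta-1)(2\beta+d_\beta\alpha)$. The resultant of $\varphi_\beta$ and $\varphi_{\beta'}$ has character $d_{\beta'}\beta+d_\beta\beta'+d_\beta d_{\beta'}\alpha$. Exactly one of these invariants vanishes at $c$, and it does so to order one.
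\begin{itemize}
\item In types $B_n$ and $G_2$ the discriminant gives $2b_\beta\le1$. So $a=0$.
\item In type $C_n$ the resultant gives $2b_{\alpha_{n-2}}\le1$. The discriminant then gives $2a_{\alpha_n}\le1$. So $a=0$.
\item In type $D_n$ the two resultants involving $\alpha_{n-3}$ add up to $2b_{\alpha_{n-3}}\le1$. The left sides of \eqref{relinv} for the three resultants are then $\pm(a_{\alpha_{n-1}}-a_{\alpha_n})$ and $a_{\alpha_{n-1}}+a_{\alpha_n}$. Two of these are at most $0$ and the third is at most $1$. So $a=0$.
\end{itemize}

In type $A_n$ the resultant gives $b_\beta+b_{\beta'}\le1$, so $a_\beta=0$ for one neighbour $\beta$. Let $M$ be the Levi subgroup obtained by deleting $\beta$. Write $h=h'h''$, with $h'$ in $N\cap M$ and $h''$ in the unipotent radical of the opposite parabolic subgroup. The vector $h^{-1}v_\beta=(h'')^{-1}v_\beta$ has no pole, so $h''\in N[[t]]$. Projecting to $\mathrm{Lie}(M)$, we find that $\Ad_{(h')^{-1}}(\varphi-\varphi_\beta)$ has no pole. The value of $\varphi-\varphi_\beta$ at $c$ lies in the open orbit for $M$, whose grading is good. The argument of the first paragraph gives $h'\in N[[t]]$.
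\end{proof}

Now let $\nu\ne0$, and take $\sigma$ as base point. Put $w=1$ for kind (I) and $w=w_\beta$ for kind (II). Define
$$\mu=\sum_{\gamma\in\Pi}\ord_c(\text{coefficient of }e_{w\gamma}\text{ in }\varphi+\nu)\,\omega_\gamma^\vee .$$
The next lemma is a form of the standard inequality for semi-infinite orbits in the affine Grassmannian \cite[Section 3]{MV}.

\begin{lemma}\label{dominance}
There is a sum $\eta$ of positive coroots, possibly empty, such that $\mu-\eta$ is dominant. In particular $\langle\omega_\gamma,\mu\rangle\ge0$ for all $\gamma$, and $\mu$ is not a non-dominant minuscule coweight.
\end{lemma}

\begin{proof}
Write $h=h_+t^{w\eta}k$, where $\eta$ is in the coroot lattice, $k\in G[[t]]$, and $h_+$ is a loop in the unipotent radical of the Borel subgroup given by $w\Pi$. By \eqref{springer}, the element $\Ad_{t^{-w\eta}h_+^{-1}}(\varphi+\nu)$ has no pole. Its coefficient of $e_{w\gamma}$ has order $\langle\gamma,\mu-\eta\rangle$, so $\mu-\eta$ is dominant.

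Let $v$ be an extremal vector of weight $w\omega_\gamma$. Then $h^{-1}v$ has order $-\langle\omega_\gamma,\eta\rangle$. It is also $v$ plus terms of lower degree, so $\langle\omega_\gamma,\eta\rangle\ge0$. The last assertion holds because dominant minuscule coweights are minimal among dominant coweights.
\end{proof}

\begin{proposition}\label{poles}
Let $y\in W_x^+$ be nilpotent.
\begin{enumerate}
\item Suppose that $y$ has kind \textup{(I)}, and let $m$ be the intersection multiplicity of $\sigma$ and $T$ over $c$. Then $\ord_c\nu\ge\min(0,1-m)$.
\item If $y$ has kind \textup{(I)}, $d=3$ and $\sigma$ is horizontal, then $\nu$ has no poles.
\item If $y$ has kind \textup{(II)}, then $\nu$ has no poles.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k=\ord_c\nu$ and write $\omega_\alpha=\sum c_\gamma\gamma$. For each admissible pair we have $0<c_\beta<c_\alpha$ for all neighbours $\beta$.

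(1) Here $\mu=k\omega_\alpha^\vee+\sum m_\beta\omega_\beta^\vee$, where $m_\beta$ is the intersection multiplicity with $T_\beta$. Lemma \ref{dominance} gives $c_\alpha k+\sum c_\beta m_\beta\ge0$. So $k\ge0$ if $m=0$, and $k>-m$ otherwise.

(2) By (1) and Lemma \ref{flat}, a pole can only be a simple pole at a node, in type $C$ or $D$. Then $\mu=\omega_\beta^\vee+\omega_{\beta'}^\vee-\omega_\alpha^\vee$. This is $\eps_{n-1}$ if $\beta$ and $\beta'$ are the two spin nodes of $D_n$, and otherwise all its coordinates are $\pm\frac12$. So $\mu$ is minuscule and not dominant, which is impossible.

(3) Let $\sigma\subseteq T_\beta$ and let $\tau$ be the tip of the arm of $\beta$. If $\sigma(c)$ is not a node, then $\mu=k\omega_\tau^\vee$ and $k\ge0$. Otherwise $\sigma$ meets some $T_{\beta'}$, and $\mu=k\omega_\tau^\vee+\omega_{\beta'}^\vee$. If the coefficient of $\tau$ in $\omega_\tau$ is larger than that of $\beta'$, pairing with $\omega_\tau$ gives $k\ge0$. This covers type $A$, the case $\tau=\alpha_1$ in types $C$ and $D$, and the case of the two spin nodes of $D_n$.

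Two cases remain. In type $C_n$ we may have $(\tau,\beta')=(\alpha_n,\alpha_{n-2})$. In type $D_n$ we may have a spin node $\tau$ and $\beta'=\alpha_{n-3}$. In both $2c_\tau=c_\alpha>c_{\beta'}$, so $k\ge-1$. If $k=-1$, all coordinates of $\mu$ are $\pm\frac12$, so $\mu$ is minuscule and not dominant.
\end{proof}

\section{Classification of very stable components}\label{secclass}

\subsection{Deformations of the ruled surface}
Let $(G,\alpha)$ be admissible. Let $\mathfrak S$ be the stack of pairs $(C,x)$, where $C$ has genus $g$ and $x$ is a smooth transverse fixed point of type $\alpha$ without remote zeros. It is of finite type. Write $Z\subseteq C$ for the set of nodes and branch points.

Let $\A$ be the direct image on $C$ of the sheaf of vector fields on $P$ tangent to $T$, and let $\A_0$ be the subsheaf of vertical fields. The models \eqref{models} give an exact sequence
$$0\to\A_0\to\A\to K^{-1}(-Z)\to0 .$$
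These models also hold in families, since the curves $T_\beta$ are deformed separately. So deformations of $(C,x)$ are locally trivial and unobstructed, with tangent space $H^1(\A)$. Thus $\mathfrak S$ is smooth. The map $(C,x)\mapsto(C,Z)$ is also smooth, and its fibres have tangent spaces $H^1(\A_0)$.

\begin{proposition}\label{laumon}
If $d=3$, then at a general point of $\mathfrak S$ every nilpotent point of kind \textup{(I)} has $\sigma$ horizontal. If $d\le2$, then at a general point of any fibre of $(C,x)\mapsto(C,Z)$ there is no nilpotent point of kind \textup{(I)}.
\end{proposition}

\begin{proof}
The nilpotent points of the upward flows form a family of finite type over $\mathfrak S$. Suppose that the statement fails. Spreading out from a generic point and using generic smoothness, we get a smooth variety $S$ and a smooth map from $S$ to $\mathfrak S$, or to the fibre if $d\le2$, with a family of counterexamples $(\sigma,\nu)$. Write $\mathcal T\subseteq\mathcal P\to\mathcal C\to S$ for the total spaces. After shrinking $S$, the divisor of $\nu$ and the intersections of $\sigma$ with the branches of $\mathcal T$ have supports \'etale over $S$ and constant multiplicities.

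Let $\xi$ be a vector field tangent to $\mathcal T$, defined over an open subset of $\mathcal C$. Pairing $\nu$ with the normal component of $\xi$ along $\sigma$ gives a meromorphic section $\kappa(\xi)$ of the relative canonical bundle. We claim that $\kappa(\xi)$ has no poles.

Let $m$ be as in Proposition \ref{poles}(1). If $m\le1$, then $\nu$ has no pole. This includes the case where $\sigma$ passes through a ramification point. Otherwise, let $\{u=u_1\}$ be a branch of $\mathcal T$ with the largest order of contact $m_1$ with $\sigma$. Then $\sigma-u_1$ is a unit times $t^{m_1}$, and the normal component of $\xi$ is
$$\xi(u-\sigma)|_\sigma=\xi(u-u_1)|_\sigma-\xi(\sigma-u_1).$$
The first term is divisible by $t^{m_1}$, because $\xi$ is tangent to the branch. The second is divisible by $t^{m_1-1}$. At a smooth point of $\mathcal T$ we have $m=m_1$. At a node we have $m=m_1+1$, but then $\xi$ is tangent to $\{t=0\}$, so the second term is divisible by $t^{m_1}$. In both cases the normal component vanishes to order at least $m-1$. The claim follows from Proposition \ref{poles}(1).

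Fix $s\in S$ and $v\in T_sS$. By local triviality, $v$ lifts to fields $\xi_i$ tangent to $\mathcal T$ over the members of an open cover of $C$. If $d\le2$, the pair $(C,Z)$ is constant, and we choose the $\xi_i$ with zero component along $C$. The Kodaira--Spencer class of $v$ is the cocycle $\xi_i-\xi_j$, and its image under $\kappa$ is the coboundary $\kappa(\xi_i)-\kappa(\xi_j)$.

If $d=3$, these classes fill $H^1(\A)$, so $\kappa:\A\to K$ is zero on $H^1$. By Serre duality $\kappa=0$. Since $\A$ is generically spanned by a horizontal field and $\nu\ne0$, the section $\sigma$ is horizontal. If $d\le2$, the same argument shows that $\kappa$ vanishes on $\A_0$. But a vector field on $\PP^1$ vanishing at $d$ given points need not vanish at any further point. Both conclusions are contradictions.
\end{proof}

\begin{lemma}\label{generalL}
Suppose that a section $\ell\subseteq T_\beta$ has $\ell^2\ge(2p_\beta-1)(g-1)$. Then $H^0(L_\ell)=0$ after a general deformation of $x$ with $C$ fixed. If $d\le2$, we may also keep $Z$ fixed.
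\end{lemma}

\begin{proof}
By \eqref{Lell} we have $\deg L_\ell\le g-1$. So it suffices to show that $\NN_\ell$ sweeps out an open subset of $\Pic(C)$. If $d\le2$, the variation of $\NN_\ell$ is induced by the map $\A_0\to\OO_C$ which takes the derivative of a vertical field along $\ell$. This map is non-zero, so it is onto on $H^1$. If $d=3$, Lemma \ref{flat}(1) gives $\deg D_\ell\ge\ell^2\ge3(g-1)\ge g$. The points of $Z$ move independently, so the same lemma shows that $\NN_\ell^2$ is general.
\end{proof}

\subsection{Classification theorem}
The transverse points of a fixed component form a connected open set. On it the number of remote zeros is constant, and so are the self-intersections of the sections contained in each $T_\beta$.

\begin{theorem}\label{main}
Let $F$ be a fixed component of type $\alpha$ and let $x\in F$ be transverse. If $F$ is very stable, then:
\begin{enumerate}
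\item[(i)] $(G,\alpha)$ is admissible;
\item[(ii)] $x$ has no remote zeros;
\item[(iii)] $\ell^2\ge(2p_\beta-1)(g-1)$ for every neighbour $\beta$ and every section $\ell\subseteq T_\beta$.
\end{enumerate}
The converse holds for every $C$ in types $A$ and $B$. In types $C$, $D$ and $G_2$ it holds for all $C$ in a dense open subset of the moduli space of curves.
\end{theorem}

\begin{proof}
If one of the conditions fails, all transverse points of $F$ are wobbly by Proposition \ref{wobbly}. They are dense by Lemma \ref{transverse}, and very stability is open. So $F$ has no very stable point.

Conversely, assume the three conditions, so that $(C,x)\in\mathfrak S$. Proposition \ref{kindzero} excludes nilpotent points of kind (0) other than $x$. Proposition \ref{poles}(3) and Lemma \ref{generalL} exclude kind (II) after a general deformation. If $d\le2$, Proposition \ref{laumon} excludes kind (I) as well, and the curve has not been moved. This settles types $A$ and $B$.

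Let $d=3$, and let $(C,x)$ be general in its component of $\mathfrak S$. By Propositions \ref{laumon} and \ref{poles}(2), a point of kind (I) gives a horizontal section $\sigma\not\subseteq T$ with $H^0(\NN_\sigma^{-1}\otimes K)\ne0$. Thus $\sigma^2\le2g-2$. In types $C$ and $D$ the curve $T$ contains a section $\ell$, and Lemma \ref{flat} gives $\sigma^2\ge\ell^2\ge3g-3$. This is a contradiction.

In type $G_2$, the existence of $\sigma$ means that the monodromy group fixes a point of $\PP^1$, so it is cyclic. If it has order three, then $T$ is a cyclic \'etale cover. Otherwise $T$ is the disjoint union of a section and a double cover. In both cases $T$ has a non-trivial automorphism over $C$, which extends to $P$ by \eqref{models}. As $G_2$ is adjoint, this gives a non-trivial automorphism of $x$, contradicting smoothness.

So the wobbly locus is nowhere dense in every component of $\mathfrak S$ on which (iii) holds. Since $\mathfrak S$ is smooth and of finite type over the moduli stack of curves, the same is true in its fibre over a general curve.
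\end{proof}

\begin{corollary}\label{ranktwo}
Let $G$ have rank two, and let $C$ be general if $G=G_2$. The very stable fixed components are exactly the following:
\begin{itemize}
\item those with $\varphi=0$;
\item those of empty type such that $\varphi_\beta$ has no zeros whenever $\omega_\beta^\vee$ is not minuscule;
\item for $A_2$, those of type $\alpha_1$ or $\alpha_2$ with $T^2\ge3g-3$;
\item for $B_2$, those of type $\alpha_2$ whose general point has $T$ connected;
\item for $G_2$, all those of type $\alpha_1$.
\end{itemize}
\end{corollary}

\begin{proof}
A general stable bundle is very stable because the nilpotent cone is Lagrangian \cite{La,Gi}. By the main theorem of \cite{G1}, a smooth fixed point of empty type is very stable if and only if $\sum_\beta\ord_c(\varphi_\beta)\omega_\beta^\vee$ is zero or minuscule for every $c$. At a general point of such a component the zeros of the $\varphi_\beta$ are simple and distinct. The remaining cases are Theorem \ref{main}. Note that two disjoint sections have opposite self-intersections, and that for $G_2$ smoothness forces $T$ to be connected.
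\end{proof}

\subsection{Existence of very stable components}
We now check that the conditions of Theorem \ref{main} are compatible with stability. Let $G$ be adjoint and $(G,\alpha)$ admissible.

\begin{lemma}\label{stability}
Let $(P,(T_\beta))$ be transverse and satisfy \textup{(iii)}. The corresponding Higgs bundle $x$ is stable if $\deg E_\sigma(\omega_\gamma)<0$ for all sections $\sigma$ and all $\gamma\in\Pi$.
\end{lemma}

\begin{proof}
A $\varphi$-invariant reduction to a maximal parabolic subgroup is a line subbundle of extremal vectors, killed by $\varphi$, in the bundle associated to a multiple of some $\omega_\gamma$. We must show that its degree is negative. Replacing it by the saturation of its top graded component does not lower the degree. Over the algebraic closure of the function field, its stabiliser then contains a Borel subalgebra containing $\zeta$ and $\varphi$. For a suitable base point $\sigma$, this Borel subalgebra is given by $w\Pi$ with $w^{-1}\alpha>0$, and the line has weight proportional to $w\omega_\gamma$.

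If $\sigma\notin T$, then $w=1$. If $\sigma\in T_\beta$, then $w^{-1}$ is positive on $\Pi\smallsetminus\{\beta\}$ and on $\alpha+\beta$. For an admissible pair, every positive root not supported in the arm of $\beta$ is a sum of such roots. So $w$ lies in the Weyl group of the arm, and $w=s_{\beta_1}\cdots s_{\beta_j}$ for some $j\ge0$.

If $w\omega_\gamma=\omega_\gamma$ we are done. Otherwise $w\omega_\gamma=\omega_\gamma-(\beta_1+\dots+\beta_i)$ with $1\le i<p_\beta$. The line then determines $\sigma$, which is therefore a section $\ell\subseteq T_\beta$. We conclude because $\deg E_\ell(\beta_1+\dots+\beta_i)=\ell^2-2i(g-1)>0$.
\end{proof}

\begin{proposition}\label{exist}
Let $g\ge3$ and let $G$ be adjoint of classical type or of type $G_2$. On every curve there is a smooth transverse fixed point satisfying \textup{(i)--(iii)}.
\end{proposition}

\begin{proof}
The case of $G_2$ is in Section \ref{secg2}. Put $q=g-1$. For a section $\sigma$, we compute $e_i=\deg E_\sigma(\eps_i)$ from \eqref{degrees} and the identity $2\sigma\cdot\ell=\sigma^2+\ell^2$. A remote root $\eps_i-\eps_{i+1}$ gives $e_{i+1}=e_i+2q$. In each case the values below imply the hypothesis of Lemma \ref{stability}.

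\emph{Type $A_n$.} Take $\alpha=\alpha_1$. A general extension of line bundles gives a stable ruled surface with a section $\ell$ such that $\ell^2=(2n-1)q$. Then $e_1<e_2$, and the mean of $e_1,e_2$ is smaller by $q/2$ than the mean of $e_3,\dots,e_{n+1}$. An automorphism has finite order and fixes $\ell$. It is trivial because $P$ has no second section disjoint from $\ell$.

\emph{Type $B_n$.} Take a double cover $f:T\to C$ with two branch points and $P=\PP(f_*M)$, for a general line bundle $M$. Then $\sigma\cdot T=\sigma^2+1\ge0$, so $e_n\le1$ and $e_{n-1}=1-2q$. An automorphism acting trivially on $T$ is trivial, since $f^*$ is injective on $\Pic(C)$. The deck involution does not extend to $P$ because $M$ is general.

\emph{Type $C_n$.} Start from the flat surface in which $T$ is the union of a section $\ell$ and a connected \'etale double cover. Make elementary transformations at $(2n-3)q$ points of the double cover, in distinct fibres. Then $\ell^2=(2n-3)q$ and $\sigma^2=\sigma\cdot T_{\alpha_n}\ge0$. We get
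$$e_1+\dots+e_{n-2}=-\tfrac32(n-2)q,\qquad e_{n-1}=-\tfrac12\sigma^2-q,\qquad e_{n-1}+e_n=-2q.$$
The nodes prevent an automorphism from exchanging the two sheets.

\emph{Type $D_n$.} Start from three constant sections $\ell,\ell_+,\ell_-$ of $C\times\PP^1$, where $\ell_\pm$ correspond to the spin nodes. Make elementary transformations at $3q$ general points of $\ell$ and at $(n-1)q$ general points of each $\ell_\pm$. Then $\ell^2=(2n-5)q$ and $\ell_\pm^2=3q$. We get $e_n=0$ and
$$e_1+\dots+e_{n-3}=-(n-3)q,\qquad e_{n-2}=-\tfrac12(\sigma^2+q),\qquad e_{n-2}+e_{n-1}=-q.$$
It remains to see that $\sigma^2>-3q$. Otherwise $\sigma$ is disjoint from both $\ell_\pm$, so these are linearly equivalent. The two divisors of degree $(n-1)q$ are then linearly equivalent, contrary to their generality. The three sections exclude automorphisms.
\end{proof}

\section{Dependence on the curve for \texorpdfstring{$G_2$}{G2}}\label{secg2}

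Let $G=G_2$ and $\alpha=\alpha_1$. Then $G_0\simeq\mathrm{GL}_2$ acts on $\g_1$ as on binary cubics, and on $\g_2$ by the determinant. The correspondence between fixed points and curves $T$ is here the classical description of triple covers \cite{Mi}, whose relation with $G_2$ appears in \cite{GGS}.

Let $\mathcal H_g$ be the moduli stack of connected non-cyclic \'etale triple covers $T\to C$. It is finite and \'etale over the moduli stack of curves. Such a cover embeds in the flat ruled surface $P$ with monodromy $S_3$, and so defines a fixed point $x_T$. Every section has $\sigma\cdot T=\frac32\sigma^2\ge0$. By \eqref{degrees},
$$\deg E_\sigma(\omega_{\alpha_1})=-\tfrac12\sigma^2-2(g-1),\qquad\deg E_\sigma(\omega_{\alpha_2})=-4(g-1).$$
Hence $x_T$ is stable by Lemma \ref{stability}. It is smooth because $T$ has no automorphisms over $C$. It is an isolated fixed point because $C_0^\bullet$ is acyclic.

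Let $\Lambda$ be the line bundle of order two associated to the sign character of the monodromy.

\begin{proposition}\label{equation}
The point $x_T$ is wobbly if and only if the equation
$$\Nm_{T/C}(a)=z^2$$
has a non-zero solution with $a\in H^0(T,K_T^2)$ of trace zero and $z\in H^0(C,K^3\otimes\Lambda)$.
\end{proposition}

\begin{proof}
The stabiliser of $e\in\Omega$ in $G_0$ is $S_3$, embedded by its two-dimensional representation $\varrho$. As $S_3$-modules, $\g_{-1}\simeq\g_0\simeq1\oplus\mathrm{sgn}\oplus\varrho$ and $\g_{-2}\simeq\mathrm{sgn}$. So we can choose $\s$ to be $1\oplus\varrho$ in weight two and $\mathrm{sgn}$ in weight three.

By \eqref{slice}, the points of $W_{x_T}^+$ are given by the sections of the associated bundle
$$K^2\oplus(\varrho\otimes K^2)\oplus(\Lambda\otimes K^3).$$
This is a global Slodowy slice in the sense of \cite{CS}. The sections of the middle summand are the quadratic differentials on $T$ of trace zero.

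The quadratic invariant of $\g$ restricts on $e+\s$ to a non-zero multiple of the first coordinate. Let $a_1,a_2,a_3$, with sum zero, be the coordinates on $\varrho$. Where the first coordinate vanishes, the sextic invariant is a linear combination of $z^2$ and $a_1a_2a_3$, as these span the $S_3$-invariants of weight six. Both coefficients are non-zero, because the surface $X$ in the proof of Proposition \ref{normalform} is normal. Rescaling $z$ gives the equation.
\end{proof}

\begin{theorem}\label{divisor}
The covers for which $x_T$ is wobbly form a divisor in $\mathcal H_g$. It meets every complete non-isotrivial family. In particular, for $g\ge3$ each connected component of $\mathcal H_g$ contains covers for which the fixed component $\{x_T\}$ is very stable and covers for which it is wobbly.
\end{theorem}

\begin{proof}
Put $q=g-1$. The unknowns $a$ and $z$ vary in vector bundles $\mathcal E_2$ and $\mathcal E_3$ on $\mathcal H_g$, of ranks $6q$ and $5q$. The equation takes values in the bundle $\mathcal E_6$ with fibre $H^0(K^6)$, of rank $11q$. In local frames we have $11q$ weighted homogeneous equations in $11q$ unknowns. Replace the coordinates of $a$ by squares and those of $z$ by cubes. The equations become homogeneous, and the wobbly locus is the zero set of their resultant. By Theorem \ref{main} it contains no component of $\mathcal H_g$, so it is a divisor.

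Consider a non-isotrivial family over a smooth complete curve, and let $\lambda>0$ be the degree of its Hodge bundle. By Grothendieck--Riemann--Roch \cite{Mu}, for $k\ge2$ the direct image of $K^k$ twisted by a flat bundle of rank $r$ has degree $r(6k^2-6k+1)\lambda$. Therefore
$$\deg\mathcal E_2=26\lambda,\qquad\deg\mathcal E_3=37\lambda,\qquad\deg\mathcal E_6=181\lambda .$$

Suppose that the family contains no wobbly point. Give $\mathcal E_k^*$ weight $k$. The Koszul complex $\bigwedge^\bullet\mathcal E_6^*\otimes\Sym(\mathcal E_2^*\oplus\mathcal E_3^*)$ of the equation is then exact in all large weights. So the generating series of the alternating sums of the degrees of its terms is a polynomial. By the splitting principle this series is
$$\lambda\,m(t)\left(\frac{181\,t^6}{1-t^6}-\frac{26\,t^2}{1-t^2}-\frac{37\,t^3}{1-t^3}\right),\qquad m(t)=\frac{(1-t^6)^{11q}}{(1-t^2)^{6q}(1-t^3)^{5q}} .$$
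But $m(1)=2^{5q}3^{6q}$ and $\frac{181}6-\frac{26}2-\frac{37}3=\frac{29}6$, so the series has a pole at $t=1$. This is a contradiction.

For $g\ge3$ the moduli space of curves contains complete curves, since the boundary of its Satake compactification has codimension at least two. After a finite base change they lift to every component of $\mathcal H_g$.
\end{proof}

The polynomial $m(t)=(1+t^2+t^4)^{6q}(1+t^3)^{5q}$ is the virtual equivariant multiplicity of $x_T$ in the sense of \cite{HH}. It is the same for the very stable covers and for the wobbly ones.

\begin{thebibliography}{99}
\bibitem{AB} B. Anchouche and I. Biswas, \emph{Einstein--Hermitian connections on polystable principal bundles over a compact K\"ahler manifold}, Amer. J. Math. 123 (2001).
\bibitem{BCGT} O. Biquard, B. Collier, O. Garc\'ia-Prada and D. Toledo, \emph{Arakelov--Milnor inequalities and maximal variations of Hodge structure}, Compos. Math. 159 (2023).
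\bibitem{BR} I. Biswas and S. Ramanan, \emph{An infinitesimal study of the moduli of Hitchin pairs}, J. London Math. Soc. 49 (1994).
\bibitem{CS} B. Collier and A. Sanders, \emph{$(G,P)$-opers and global Slodowy slices}, Adv. Math. 377 (2021).
\bibitem{CM} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.
\bibitem{EK} A. Elashvili and V. Kac, \emph{Classification of good gradings of simple Lie algebras}, Amer. Math. Soc. Transl. Ser. 2, 213 (2005).
\bibitem{GGS} W. T. Gan, B. Gross and G. Savin, \emph{Fourier coefficients of modular forms on $G_2$}, Duke Math. J. 115 (2002).
\bibitem{Gi} V. Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. 109 (2001).
\bibitem{G1} M. Gonz\'alez, \emph{Very stable regular $G$-Higgs bundles}, arXiv:2503.01289.
\bibitem{G2} M. Gonz\'alez, \emph{Very stable parabolic $G$-Higgs bundles and affine flag varieties}, arXiv:2606.16880.
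\bibitem{HH} T. Hausel and N. Hitchin, \emph{Very stable Higgs bundles, equivariant multiplicity and mirror symmetry}, Invent. Math. 228 (2022).
\bibitem{Hi} N. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. 54 (1987).
\bibitem{Ko} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).
\bibitem{La} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).
\bibitem{Mi} R. Miranda, \emph{Triple covers in algebraic geometry}, Amer. J. Math. 107 (1985).
\bibitem{MV} I. Mirkovi\'c and K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).
\bibitem{Mu} D. Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977).
\bibitem{PN} A. Pe\'on-Nieto, \emph{Wobbly moduli of chains, equivariant multiplicities and $\mathrm U(n_0,n_1)$-Higgs bundles}, arXiv:2303.08563.
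\bibitem{Si} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).
\bibitem{Sl} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.
\end{thebibliography}

\end{document}
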